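# Global Convergence to Mean Field Equilibrium in Dynamic Games with Complementarities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether a large population playing a stochastic game with strategic complementarities reaches a stationary mean field equilibrium. Myopic learning is known to do so when all players start in the lowest state, or all in the highest. We prove convergence from an arbitrary initial distribution, for finite partially ordered state spaces and players who move asynchronously. The game is embedded in a one-parameter family of arbitrarily small perturbations. Convergence holds for all but countably many values of the parameter, and it is exponentially fast for almost every value. For a random value, the time required is, with high probability, polynomial in the height of the state space and the inverse size of the perturbation. We obtain the same conclusions for fully rational players: the largest and smallest perfect foresight equilibria converge to stationary equilibria. This turnpike theorem needs neither uniqueness nor weak interaction. We also show that finite populations of myopic learners approach an equilibrium equally fast, and stay near it for a time exponential in their size.

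## 1. Introduction

This paper asks whether a large population playing a dynamic game with *strategic complementarities* settles down. The standard prediction for such a population is a *mean field equilibrium*: a distribution of states that reproduces itself when each player optimizes against it. This prediction is stationary. It is useful only if play approaches it, and does so in a reasonable time.

Adlakha and Johari (2013) showed that complementarities guarantee the existence of such equilibria. They also proposed *myopic learning dynamics*, in which players repeatedly optimize as if the current distribution would last forever. They proved convergence when all players begin in the lowest state, or all in the highest. From these two starting points the distribution moves in one direction, and this is why it converges. From other starting points order alone says little, since order-preserving systems can contain arbitrary dynamics (Smale 1976). Two examples illustrate the gap.

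**Example 1 (Interdependent security).** The return to a firm's security rises with the security of other firms. A new vulnerability leaves some firms exposed and others protected, so the network is at neither extreme. Will investment stabilize, and how soon?

**Example 2 (Adoption of a standard).** Forward-looking users adopt a standard when they expect others to do so. Many paths of expectations can be self-fulfilling from the same installed base. Does any of them lead to a steady state?

We embed a given game in a family $\Gamma_\theta$, $0<\theta<\sigma$, where $\sigma$ is as small as we like and larger $\theta$ slightly favors higher states. Players move at independent random times, which does not alter the stationary equilibria. Our results are as follows.

1. *Learning from any initial state.* Fix any initial distribution. For all but countably many $\theta$, myopic learning converges to a mean field equilibrium, however ties are broken. If $\theta$ is uniformly random, then with probability at least $1-p$ the time needed to come within $\varepsilon$ of the limit is
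$$O\!\left(\Big(\frac{H}{\sigma p}\Big)^2\log\frac{2H}{p\varepsilon}\right),$$
where $H$ is the length of the longest chain of states. For the state space $\{0,\dots,k\}^d$ we have $H=kd$. The bound does not depend on the payoffs, the discount factor, or the number of equilibria.

2. *A turnpike theorem.* Suppose instead that players correctly foresee the population's path. For all but countably many $\theta$, the largest and smallest equilibrium paths from the given initial distribution converge to stationary equilibria, and a similar polynomial bound holds.

3. *Finite systems.* With $m$ myopic players, the empirical distribution approaches an equilibrium within the same time bound and stays near it for a time exponential in $m$.

4. *Computation and incentives.* With probability at least $1-p$, the original synchronous algorithm of Adlakha and Johari computes an extreme equilibrium in $O\big(\frac{H}{\sigma p}\log\frac{2H}{\varepsilon}\big)$ steps. In a class of games with uncoupled transitions, a generic payoff rebate alone ensures global convergence.

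These results rest on one observation. Running a path slightly faster or slower is a small error in its dynamics, and a small increase in $\theta$ outweighs any such error. Motion in time is therefore bounded by motion in $\theta$. Motion in $\theta$ is monotone, so its total amount is limited.

Section 2 gives the model. Sections 3–6 present the four results in order. Section 7 shows that the exceptional parameters, the asynchronous moves, and the restriction to extreme rational equilibria are all needed. Section 8 concludes. Proofs are in the appendices.

We close with related work. For static supermodular games, Milgrom and Roberts (1990) bound the limit points of adaptive learning between the extreme equilibria. For mean field games, Dianetti et al. (2021) prove convergence of best response iterations started at the extremes, and Lee et al. (2021) study reinforcement learning with complementarities. Without complementarities, Neumann (2020) proves local convergence of a continuous-time myopic process, and Light (2025) gives algorithms for low-dimensional interactions.

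The closest mathematical antecedent is Hirsch's (1985, 1988) theorem that almost every orbit of a strongly monotone semiflow approaches the set of rest points. Hofbauer and Sandholm (2007) apply it to smoothed best responses in static games. It gives no bound on the time required. It also does not cover our dynamics: best responses jump, and perfect foresight paths need not depend continuously on the initial state. Turnpike theorems for mean field games have relied on Lasry–Lions monotonicity (Cardaliaguet et al. 2012, Gomes et al. 2013), on mild violations of it (Cirant and Porretta 2021), or on special structure. Oyama et al. (2008) use comparison arguments for perfect foresight dynamics in supermodular games, to study the stability and accessibility of given equilibria. We know of no earlier general convergence theorem, myopic or rational, from arbitrary initial states in mean field games with complementarities.

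Comparing a path with time shifts of a higher path is an idea of Hirsch. Our estimate of the speed resembles that of Bénilan and Crandall (1981). Exploiting monotonicity at almost every parameter value is familiar from Struwe (1988), and bounding running time after a random perturbation is the smoothed analysis of Spielman and Teng (2004).

## 2. Model and Definitions

### 2.1. Stochastic Games with Complementarities

*States.* The state space $\mathcal X$ is a finite partially ordered set with least element $\underline x$ and greatest element $\overline x\ne\underline x$. Let $r(x)$ be the length of the longest chain from $\underline x$ to $x$, and let $H=r(\overline x)$. Thus $r(x')\ge r(x)+1$ whenever $x'>x$.

*Population states.* Let $\mathfrak F$ be the set of distributions on $\mathcal X$. A set $S$ is *upper* if $x\in S$ and $x\le x'$ imply $x'\in S$. We write $f\preceq f'$ if $f(S)\le f'(S)$ for every upper set $S$.

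*Actions, payoffs, and transitions.* A player in state $x$ chooses $a$ from a nonempty compact set $\mathcal A(x)\subset\mathbb R^k$. She earns $\pi(x,a,f)\in[0,1]$ and moves according to $P(\cdot\mid x,a,f)$, where $f$ is the population state. Both are continuous in $(a,f)$. The discount factor is $\beta\in(0,1)$.

**Definition 1.** The game $\Gamma$ has *complementarities* if the following hold for all $x\le x'$, $a\in\mathcal A(x)$, $a'\in\mathcal A(x')$, and $f\preceq f'$. Here $\psi$ stands for $\pi$ and for each $P(S\mid\cdot)$ with $S$ upper.

1. *Monotone action sets.* We have $a\wedge a'\in\mathcal A(x)$ and $a\vee a'\in\mathcal A(x')$. Some $a''\in\mathcal A(x')$ satisfies $a''\ge a$ and $\pi(x',a'',f)\ge\pi(x,a,f)$.
2. *Supermodularity.* $\psi(x,a\wedge a',f)+\psi(x',a\vee a',f)\ge\psi(x,a,f)+\psi(x',a',f)$.
3. *Complementarity.* $\psi(\cdot,\cdot,f')-\psi(\cdot,\cdot,f)$ is nondecreasing on feasible state-action pairs.
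4. *Monotone transitions.* $P(S\mid x,a,f)$ is nondecreasing in $(x,a,f)$ for each upper set $S$.

After normalizing payoffs, this class includes every game with complementarities of Adlakha and Johari that has finitely many states and continuous primitives. We fix such a game $\Gamma$ throughout.

### 2.2. The Perturbed Games

Fix $\sigma\in(0,1)$. For $\theta\in(0,\sigma)$, the game $\Gamma_\theta$ has primitives
$$\pi_\theta=\pi+\theta\, r(x),\qquad P_\theta=(1-\sigma)P+\theta\,\delta_{\overline x}+(\sigma-\theta)\,\delta_{\underline x}.$$
Higher states receive a small rebate. With probability $\sigma$ a player is reset to an extreme state, and $\theta$ determines the odds of the two extremes.

The initial population state $f_0^\theta$ may be any family that is nondecreasing in $\theta$. The main case is a single arbitrary distribution $f_0$.

### 2.3. Mean Field Equilibrium and Asynchronous Play

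For a continuation value $V:\mathcal X\to\mathbb R$, let
$$B_\theta(f,V)(x)=\max_{a\in\mathcal A(x)}\Big\{\pi_\theta(x,a,f)+\beta\sum_yV(y)P_\theta(y\mid x,a,f)\Big\}.$$
Call the maximizers *greedy* for $(f,V)$. Let $Q_\theta(f,V)$ be the set of distributions
$$\sum_x f(x)\int P_\theta(\cdot\mid x,a,f)\,\mu(da\mid x)$$
obtained when each $\mu(\cdot\mid x)$ is supported on greedy actions.

Let $V^*_\theta(f)$ be the fixed point of $B_\theta(f,\cdot)$. A strategy is optimal against a constant population state $f$ exactly when it is greedy for $(f,V_\theta^*(f))$. Put
$$T_\theta(f)=Q_\theta(f,V^*_\theta(f)).$$
By the maximum theorem, $T_\theta$ has a closed graph and nonempty convex values. A *mean field equilibrium* is a distribution $f$ together with a strategy that is optimal against $f$ and leaves $f$ invariant.

Each player has an independent Poisson clock of rate one. When it rings she plays one period of the game, and she discounts by $\beta$ per period played. Against a constant population state the clocks are irrelevant, so the mean field equilibria are those of the discrete-time game.

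### 2.4. Order-Theoretic Preliminaries

For a signed measure $\nu$, write $\nu\succeq0$ if $\nu(\mathcal X)=0$ and $\nu(S)\ge0$ for all upper sets $S$. Define
$$\|\nu\|=\max_{S\text{ upper}}|\nu(S)|,\qquad \ell(\nu)=\sum_x r(x)\nu(x),\qquad \chi=\delta_{\overline x}-\delta_{\underline x}.$$
We identify value functions that differ by a constant, and write $V\succeq0$ if $V$ is nondecreasing. Define
$$\|V\|=\max_{x<x'}\frac{|V(x')-V(x)|}{r(x')-r(x)},\qquad \ell(V)=V(\overline x)-V(\underline x).$$
Then $\nu\preceq\|\nu\|\chi$ whenever $\nu(\mathcal X)=0$, and $V\preceq\|V\|r$. In both spaces,
$$-v\preceq u\preceq v\quad\Longrightarrow\quad\|u\|\le\ell(v).\tag{1}$$
For measures this holds because $r-\mathbf 1_S$ is nondecreasing. For functions it is immediate.

The following lemma adapts the monotonicity arguments of Topkis (1998) and of Adlakha and Johari.

**Lemma 1.** *Let $\theta\le\theta'$, $f\preceq f'$, and $0\preceq V\preceq V'$.*

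*(a) $B_\theta(f,V)\succeq0$ and $B_\theta(f,V)+(\theta'-\theta)r\preceq B_{\theta'}(f',V')$.*

*(b) There are largest and smallest greedy actions, and they are nondecreasing in $(x,f,V)$. They generate the largest and smallest elements $\overline Q_\theta(f,V)$ and $\underline Q_\theta(f,V)$ of $Q_\theta(f,V)$. Moreover $\overline Q_\theta(f,V)+(\theta'-\theta)\chi\preceq\overline Q_{\theta'}(f',V')$, and likewise for $\underline Q$.*

*(c) If $\theta<\theta'$, then $\xi+(\theta'-\theta)\chi\preceq\xi'$ for all $\xi\in T_\theta(f)$ and $\xi'\in T_{\theta'}(f')$.*

Our time bounds use the following notation, for $D\ge1$ and $p,\varepsilon\in(0,1)$:
$$\lambda=\frac{18D}{\sigma p},\qquad t(\varepsilon)=4\cdot10^5\,\lambda^2\log_2\frac{2\lambda\sigma}{\varepsilon}.\tag{2}$$

## 3. Convergence of Myopic Learning

A myopic player whose clock rings observes the current population state and takes an action that would be optimal if that state never changed. With a continuum of players, this gives the following dynamics.

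**Definition 2.** A *myopic path* of $\Gamma_\theta$ is a Lipschitz path in $\mathfrak F$ with $f_t+\dot f_t\in T_\theta(f_t)$ for almost every $t$.

Myopic paths exist from every initial state, by the viability theorem for convex-valued upper hemicontinuous differential inclusions (Aubin and Cellina 1984, Chapter 4). They need not be unique.

**Theorem 1.** *(i) For all but countably many $\theta$, all myopic paths of $\Gamma_\theta$ from $f_0^\theta$ converge to a common limit $f^*(\theta)$. This limit is nondecreasing in $\theta$, and it forms a mean field equilibrium with every strategy that is optimal against it.*

*(ii) Fix $p\in(0,1)$ and take $D=H$ in (2). There is a set $\Theta_p$ of measure at least $(1-p)\sigma$ such that, for $\theta\in\Theta_p$, every such path satisfies*
$$\|f_t-f^*(\theta)\|\le\varepsilon\qquad\text{for all }\varepsilon\in(0,1)\text{ and }t\ge t(\varepsilon).$$

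Since $p$ is arbitrary, convergence is exponential for almost every $\theta$.

### 3.1. Theorem 1: Proof Sketch

The full argument is in Appendices B and C.

*Step 1.* A path that obeys the dynamics of $\Gamma_\theta$ up to an error smaller than $\eta$ stays below the paths of $\Gamma_{\theta+\eta}$.

*Step 2.* Gaining or losing $h$ units of time over $[0,t]$ is an error of order $h/t$. The paths are ordered in $\theta$ and confined to a bounded set. It follows that their speed at time $t$, averaged over $\theta$, is $O(1/t)$.

*Step 3.* A slow path can be paused or fast-forwarded with little error. Hence every late point of the path for $\theta$ lies below every late point of the path for $\theta+\eta$. This gives convergence wherever a certain monotone function of $\theta$ is continuous.

*Step 4.* At most points $\theta$, that function has bounded difference quotients at all scales. Repeating Step 3 on shrinking intervals then halves a bound on the distance to the limit at regular times.

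## 4. Convergence of Perfect Foresight Equilibria

Now suppose players know the future. Given a continuous path $f=(f_t)$, let $V[f]_t(x)$ be the value of a player who is in state $x$ at time $t$ and is waiting for her clock. By dynamic programming, $V[f]$ is the unique bounded solution of
$$V_t=\int_t^\infty e^{-(s-t)}B_\theta(f_s,V_s)\,ds,\tag{3}$$
and the optimal actions at time $t$ are those greedy for $(f_t,V[f]_t)$.

**Definition 3.** A *perfect foresight equilibrium* of $\Gamma_\theta$ is a Lipschitz path in $\mathfrak F$ with $f_t+\dot f_t\in Q_\theta(f_t,V[f]_t)$ for almost every $t$.

Let $\Lambda=(1+\sigma H)/(1-\beta)$.

**Theorem 2.** *Each $\Gamma_\theta$ has a largest and a smallest perfect foresight equilibrium from $f_0^\theta$.*

*(i) For all but countably many $\theta$, each of these two paths converges to the population state of a mean field equilibrium.*

*(ii) Fix $p\in(0,1)$ and take $D=H(1+\Lambda)$ in (2). For each of the two paths, there is a set of parameters of measure at least $(1-p)\sigma$ on which the path is within $\varepsilon$ of its limit for all $\varepsilon\in(0,1)$ and $t\ge t(\varepsilon)$.*

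Generically, then, some rational path leads from the given initial state to a stationary equilibrium. Every other rational path is asymptotically confined between two stationary equilibria. If the perfect foresight equilibrium is unique, it converges.

## 5. Finite Systems

Adlakha and Johari note that myopic learning by $m$ players tracks its mean field limit over any fixed horizon. We now control it over exponentially long horizons. In this section the initial state undergoes the same reset as the transitions:
$$f_0^\theta=(1-\sigma)f_0+\theta\,\delta_{\overline x}+(\sigma-\theta)\,\delta_{\underline x},\qquad f_0\in\mathfrak F\text{ arbitrary}.\tag{4}$$

In the *$m$-player system*, initial states are drawn independently from $f_0^\theta$. Let $F_t$ be the empirical distribution of all $m$ states. A player whose clock rings takes any action that is optimal against the current $F_t$, and moves according to $P_\theta$ evaluated at that distribution.

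In the *discrete-time system with inertia*, a fraction $h$ of a continuum of players moves in each period. Thus $g_0=f_0^\theta$ and $g_{n+1}\in(1-h)g_n+hT_\theta(g_n)$.

**Theorem 3.** *Let $\theta\in\Theta_p$, $\lambda$, and $f^*(\theta)$ be as in Theorem 1 for the initial states (4). Fix $\varepsilon\in(0,1)$ and put $\eta=\varepsilon/(6\lambda)$.*

*(i) Let $N$ be the number of upper sets, and let $\tau>0$. With probability at least $1-2N(\tau+2)e^{-m\eta^2/192}$,*
$$\|F_t-f^*(\theta)\|\le\varepsilon\qquad\text{for all }t\in[t(\varepsilon),\tau].$$

*(ii) If $h<\eta$, then $\|g_n-f^*(\theta)\|\le\varepsilon$ for all $n\ge t(\varepsilon)/h$.*

For a fixed game and parameter, $m$ players therefore come within $O(\sqrt{\log m/m})$ of equilibrium in time $O(\log m)$. They cannot stay forever, because resets eventually place all of them in either extreme state.

## 6. Computation and Incentives

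The algorithm L-MLD of Adlakha and Johari starts from $g_0=\delta_{\underline x}$ and sets $g_{n+1}=\underline Q_\theta(g_n,V_\theta^*(g_n))$. Each step solves one dynamic program.

**Proposition 1.** *Take $D=H$ in (2). On a set of parameters of measure at least $(1-p)\sigma$, L-MLD is within $\varepsilon$ of the smallest mean field equilibrium after $\lceil2\lambda\rceil\lceil\log_2(H/\varepsilon)\rceil$ steps, for every $\varepsilon\in(0,1)$.*

A symmetric statement holds for the largest equilibrium. The worst case for general monotone maps is very different. Finding the least fixed point requires exponentially many evaluations in the number of bits of precision (Etessami et al. 2020). Even finding some fixed point requires superpolynomially many (Chen et al. 2026).

When transitions are uncoupled and players occasionally restart from the bottom, it suffices to perturb payoffs. In Example 1, this corresponds to a rebate proportional to a firm's security level.

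**Proposition 2.** *Let $\mathcal X=\{0,\dots,H\}$. Suppose $P$ does not depend on $f$, and $P(\{0\}\mid x,a)\ge\rho>0$. Suppose $\pi=v(x,f)-c(x,a)$, where each $v(x+1,\cdot)-v(x,\cdot)$ is $L$-Lipschitz. Add a rebate $bx$ to the payoff, with $0<b<b_0\le2L$, and leave the transitions and initial state unchanged. Then Theorem 1 holds with $b$ in place of $\theta$. In part (ii) the set has measure at least $(1-p)b_0$, and (2) is used with $D=2H$ and $\sigma=\rho b_0/(2L)$.*

## 7. Examples

We show that three features of our theorems are necessary. In the first two examples there is one action, $\pi=0$, and transitions depend only on $f$. Definition 1 then asks only that they be nondecreasing in $f$. We write $z_j=f(\{x\ge j\})$.

**Example 3 (Simultaneous moves can cycle).** Let $\mathcal X=\{0,1,2\}$ and $\sigma\le1/8$. Let $\phi$ be continuous and nondecreasing, equal to $0$ on $(-\infty,-1/8]$ and to $1$ on $[1/8,\infty)$. Set
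$$P(\{1,2\}\mid f)=\tfrac12+\tfrac12\phi(z_2-\tfrac14),\qquad P(\{2\}\mid f)=\tfrac12\phi(z_1-\tfrac34).$$
Suppose everyone moves in each period, starting with $(z_1,z_2)$ within $1/8$ of $(1,0)$. For every $\theta$, the state then alternates between the $\sigma$-neighborhoods of $(\frac12,\frac12)$ and $(1,0)$.

**Example 4 (Exceptional parameters exist).** Let $\mathcal X=\{0,\dots,5\}$, $c_j=1-j/6$, and $\kappa=1/\cos(2\pi/5)$. Put $y_j=z_j-(1-\sigma)c_j-\sigma/2$ for $j=1,\dots,5$, and $y_0=y_5$. Let $P(\{x\ge j\}\mid f)$ be $c_j$ plus the truncation of $\kappa y_{j-1}/(1-\sigma)$ to $[-\frac1{12},\frac1{12}]$. At $\theta=\sigma/2$, the dynamics for small $y$ are $\dot y_j=\kappa y_{j-1}-y_j$. They have the periodic solutions
$$y_j=\epsilon\cos\big(t\tan(2\pi/5)-2\pi j/5\big)$$
for small $\epsilon>0$. Each is the unique myopic path, and the unique perfect foresight equilibrium, from its initial state.

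**Example 5 (Intermediate rational paths can cycle).** This is a version of Example 2, in the spirit of Diamond and Fudenberg (1989). States and actions lie in $\{0,1\}$, and under $P$ the next state equals the action. With $z=f(\{1\})$, let
$$\pi=\tfrac12xz+\tfrac14\beta(1-\sigma)(1-a).$$
Put $v=2(V(1)-V(0)-\theta)$ and $k=\frac12-2\theta$. Every periodic solution of
$$\dot z=(1-\sigma)\mathbf 1_{\{v>k\}}+\theta-z,\qquad\dot v=v-z$$
gives a perfect foresight equilibrium. This system conserves $(1-\sigma)(v-k)^++\theta v-zv+z^2/2$. For small $\sigma$, the level curve through $(z,v)=(\frac12,k)$ consists of two arcs joining $(k\pm2\theta,k)$, with $\dot z>0$ on the upper arc and $\dot z<0$ on the lower. So for every $\theta$ there is a periodic equilibrium from $z=\frac12$.

## 8. Conclusion

Complementarities do more than guarantee that stationary equilibria exist. After an arbitrarily small random perturbation, they lead myopic learners to an equilibrium from any given initial state, in polynomial time with high probability. They do the same for rational players who hold the most optimistic or the most pessimistic equilibrium expectations.

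Two questions remain open. First, our proofs use the finiteness of the state space through (1), and a continuum of states would require a substitute for that inequality. Second, we do not know whether the quadratic dependence on $\lambda$ in (2) can be made linear, as it is in Proposition 1.

## Appendix A. Proofs: Section 2

*Proof of Lemma 1.* Let $q(x,a)$ and $q'(x,a)$ be the objectives defining $B=B_\theta(f,V)$ and $B'=B_{\theta'}(f',V')$. Write $P_fV=\sum_yV(y)P(y\mid x,a,f)$. A nondecreasing function is a constant plus a nonnegative combination of indicators of upper sets. Hence $q$ satisfies the inequality in condition 2. Also, up to a constant, $\Delta=q'-q$ equals
$$[\pi(x,a,f')-\pi(x,a,f)]+(\theta'-\theta)r(x)+\beta(1-\sigma)\big[(P_{f'}-P_f)V+P_{f'}(V'-V)\big],$$
and each of the four terms is nondecreasing in $(x,a)$. Fix $x\le x'$.

(a) Conditions 1 and 4 give $B(x)\le B(x')$. Let $a$ maximize $q'(x,\cdot)$ and let $a'$ maximize $q(x',\cdot)$. Then
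$$\begin{aligned}B'(x')+B(x)&\ge q(x',a\vee a')+q(x,a\wedge a')+\Delta(x',a\vee a')\\&\ge q(x,a)+q(x',a')+\Delta(x,a)+(\theta'-\theta)(r(x')-r(x))\\&=B'(x)+B(x')+(\theta'-\theta)(r(x')-r(x)).\end{aligned}$$

(b) Now let $a$ maximize $q(x,\cdot)$ and let $a'$ maximize $q'(x',\cdot)$. Then
$$0\ge[q(x,a\wedge a')-q(x,a)]+[q'(x',a\vee a')-q'(x',a')]\ge\Delta(x',a\vee a')-\Delta(x',a')\ge0.\tag{5}$$
Both brackets are nonpositive, so both vanish. Thus the greedy sets are compact sublattices, and their largest and smallest elements are nondecreasing. Condition 4 shows that these elements generate the extreme members of $Q_\theta(f,V)$.

Let $\overline a$ and $\overline a'$ be the largest greedy strategies for $q$ and $q'$. For upper $S$, the function $P(S\mid x,\overline a(x),f)$ is nondecreasing in $x$, and is at most $P(S\mid x,\overline a'(x),f')$. Integrating against $f\preceq f'$ and adding the reset terms proves the inequality for $\overline Q$. The proof for $\underline Q$ is identical.

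(c) Take $V=V_\theta^*(f)$ and $V'=V^*_{\theta'}(f')$. Value iteration from zero and part (a) give $V\succeq0$ and $V'-V\succeq(\theta'-\theta)r$. Equality in (5) then forces $P_{f'}r$ to take the same value at $(x',a\vee a')$ and at $(x',a')$. The two transition laws are ordered, so by (1) they coincide. Therefore
$$P(\cdot\mid x,a,f)\preceq P(\cdot\mid x',a',f')$$
for all greedy $a$ and $a'$. Repeating the last step of (b), with the smallest greedy strategy in place of $\overline a'$, gives $\overline Q_\theta(f,V)+(\theta'-\theta)\chi\preceq\underline Q_{\theta'}(f',V')$. ∎

## Appendix B. A Convergence Principle

Theorems 1 and 2 both follow from the result of this appendix.

Let $E$ be a finite-dimensional normed space, ordered by a closed convex cone, with a linear functional $\ell$ satisfying (1). Let $J$ be a linear isometry of $E$. Fix an order interval $[\underline w,\overline w]$ with $\ell(\overline w-\underline w)\le D$, where $D\ge1$. For each $\theta\in(0,\sigma)$, let $W_\theta$ be a closed subset of this interval, and let $T_\theta$ be a correspondence from $W_\theta$ to itself with nonempty values.

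A Lipschitz path $y$ in $W_\theta$ is an *$\eta$-solution for $\theta$* if, for almost every $t$, some $\xi\in T_\theta(y(t))$ satisfies
$$\|y(t)+J\dot y(t)-\xi\|\le\eta.$$
Suppose we are given a $0$-solution $w_\theta$ for each $\theta$, and that two conditions hold.

**(M)** If $\theta<\theta'$ and $w\preceq w'$, then every element of $T_\theta(w)$ is below every element of $T_{\theta'}(w')$.

**(C)** If $y$ is an $\eta'$-solution for $\theta$ with $y(0)=w_\theta(0)$, and $\eta'<\eta<\sigma-\theta$, then $y(t)\preceq w_{\theta+\eta}(t)$ for all $t$.

By (C), $w_\theta(t)$ is nondecreasing in $\theta$. It is continuous in $t$, and hence jointly measurable. By (1), two points of an order interval $[u,u']$ are within $\ell(u'-u)$ of each other. In particular, $\|\dot w_\theta\|\le D$ almost everywhere.

**Proposition 3.** *(i) For all but countably many $\theta$, the path $w_\theta$ converges to a point $w^*(\theta)$ with $T_\theta(w^*(\theta))=\{w^*(\theta)\}$. Moreover $w^*$ is continuous on this set of parameters.*

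*(ii) There is a set $\Theta_p$ of measure at least $(1-p)\sigma$ with the following property. If $\theta\in\Theta_p$, $\varepsilon\in(0,1)$, and $|\theta'-\theta|\le\varepsilon/(6\lambda)$, then $\theta'\in(0,\sigma)$ and $\|w_{\theta'}(t)-w^*(\theta)\|\le\varepsilon$ for all $t\ge t(\varepsilon)$.*

We apply (C) to time changes. Let $\varphi$ be a bi-Lipschitz increasing map of $[0,\infty)$ onto itself. We also allow one pause to be inserted, at a time when $w_\theta$ is differentiable and satisfies its inclusion. For $y=w_\theta\circ\varphi$ we have, almost everywhere,
$$y+J\dot y=(w_\theta+J\dot w_\theta)\circ\varphi+(\dot\varphi-1)\,J\dot w_\theta\circ\varphi.$$
Thus (C) gives
$$\operatorname*{ess\,sup}\;|\dot\varphi-1|\,\|\dot w_\theta\circ\varphi\|<\eta\quad\Longrightarrow\quad w_\theta(\varphi(t))\preceq w_{\theta+\eta}(t)\ \text{ for all }t.\tag{6}$$

The next lemma is the heart of the paper.

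**Lemma 2.** *Let $I=[\theta_1,\theta_2]\subset(0,\sigma)$, $t_0\ge0$, and $R>0$. Suppose that after time $t_0$ we have $\ell(w_{\theta_2}-w_{\theta_1})\le R$, and $\|\dot w_\theta\|\le R$ almost everywhere for each $\theta\in I$. Then*
$$w_{\theta_1}(s)\preceq w_{\theta_2}(t)\qquad\text{for all }s,t\ge t_0+\Big(\frac{100R}{\theta_2-\theta_1}\Big)^2.$$

*Proof.* All our time changes are the identity up to $t_0$, so we measure time from $t_0$.

*Step 1: The average speed is small.* Fix $t>0$ and a small $h>0$, and put $\eta=2Rh/t$. Apply (6) to the time change that maps $[0,t]$ linearly onto $[0,t+h]$ and has slope one afterward. Apply it also to the inverse time change. For $\theta\in[\theta_1+\eta,\theta_2-\eta]$ we obtain
$$w_{\theta-\eta}(t)\preceq w_\theta(t+h)\preceq w_{\theta+\eta}(t).$$
The point $w_\theta(t)$ lies in the same order interval, so
$$\|w_\theta(t+h)-w_\theta(t)\|\le\ell(w_{\theta+\eta}(t))-\ell(w_{\theta-\eta}(t)).$$
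The function $\theta\mapsto\ell(w_\theta(t))$ is nondecreasing and varies by at most $R$ on $I$. Hence the integral of the right side over $[\theta_1+\eta,\theta_2-\eta]$ is at most $2\eta R=4R^2h/t$. Divide by $h$, integrate over $t\in[\tau/2,2\tau]$, and let $h\to0$. Fatou's lemma gives, for every $\tau>0$,
$$\int_I\int_{\tau/2}^{2\tau}\|\dot w_\theta(t)\|\,dt\,d\theta\le4R^2\ln4\le6R^2.\tag{7}$$

*Step 2: Comparable times.* Put $\gamma=14R/\sqrt\tau$. We claim that
$$w_\alpha(s)\preceq w_{\alpha+2\gamma}(t)\qquad\text{whenever }[\alpha,\alpha+2\gamma]\subset I\text{ and }s,t\in[\tau,2\tau].\tag{8}$$
By (7), some $\theta\in[\alpha,\alpha+\gamma]$ satisfies $\int_{\tau/2}^{2\tau}\|\dot w_\theta\|\le6R^2/\gamma$. Call a time in $[\tau/2,2\tau]$ *slow* if $w_\theta$ satisfies its inclusion there and $\|\dot w_\theta\|\le\gamma/8$. The other times in this interval have measure at most $48R^2/\gamma^2<\tau/4$. In particular, $[\tau/2,\tau]$ contains a slow time $u$.

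Follow $w_\theta$ at normal speed until $\tau/2$. Then traverse $[\tau/2,s]$ at eight times normal speed on slow times, and at normal speed elsewhere. This takes at most $\tau/4+3\tau/16$, which is less than $t-\tau/2$. Use up the difference by pausing at $u$. After reaching $s$, continue at normal speed.

The resulting time change has $\varphi(t)=s$ and error at most $7\gamma/8$. By (6),
$$w_\alpha(s)\preceq w_\theta(s)\preceq w_{\theta+\gamma}(t)\preceq w_{\alpha+2\gamma}(t).$$

*Step 3: Arbitrary times.* Let $\tau=(100R/(\theta_2-\theta_1))^2$ and $s,t\ge\tau$. Pass from $s$ to $t$ through the blocks $[2^j\tau,2^{j+1}\tau]$, applying (8) at most once in each block. The total increase in the parameter is at most
$$\sum_{j\ge0}\frac{28R}{\sqrt{2^j\tau}}<\frac{100R}{\sqrt\tau}=\theta_2-\theta_1.\qquad∎$$

**Lemma 3.** *Let $G$ be nondecreasing on $(0,\sigma)$ with total increase at most $D$, and let $d(\theta)=\min\{\theta,\sigma-\theta\}$. On a set of measure at least $(1-p)\sigma$,*
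$$D\le\lambda d(\theta)\qquad\text{and}\qquad G(\theta+\eta)-G(\theta-\eta)\le\lambda\eta\ \text{ for }0<\eta<d(\theta).$$

*Proof.* Let $\nu=dG+D\delta_0+D\delta_\sigma$, a measure of mass at most $3D$. By the Hardy–Littlewood maximal inequality, the set of $\theta$ with $\nu([\theta-\eta,\theta+\eta])>\lambda\eta$ for some $\eta>0$ has measure at most $6\nu(\mathbb R)/\lambda\le p\sigma$. Both claims hold off this set. For the first, take $\eta=d(\theta)$. ∎

*Proof of Proposition 3.* (i) The function $G(\theta)=\limsup_{t\to\infty}\ell(w_\theta(t))$ is nondecreasing, with total increase at most $D$. Call $\theta$ *regular* if $G$ is continuous at $\theta$. All but countably many parameters are regular.

Lemma 2 applies with $t_0=0$ and $R=D$. So if $\theta^-<\theta<\theta^+$, then
$$w_{\theta^-}(u)\preceq w_\theta(t)\preceq w_{\theta^+}(u')\qquad\text{for all sufficiently large }u,t,u'.\tag{9}$$
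By (1), any two limit points of $w_\theta$ are within $G(\theta^+)-G(\theta^-)$ of each other. Thus $w_\theta$ converges at each regular $\theta$, to a point $w^*(\theta)$ with $\ell(w^*(\theta))=G(\theta)$. The limits are ordered, so $w^*$ is continuous on the regular set by (1).

We record a *trapping property*. Let $\theta^-<\theta'<\theta^+$ with $\theta^\pm$ regular. Suppose $w\in W_{\theta'}$ satisfies $w_{\theta^-}(u)\preceq w\preceq w_{\theta^+}(u)$ for all large $u$. Then
$$\{w\}\cup T_{\theta'}(w)\subset[w^*(\theta^-),w^*(\theta^+)].\tag{10}$$
For $w$ itself, let $u\to\infty$. For $\xi\in T_{\theta'}(w)$, condition (M) gives $\xi\preceq w_{\theta^+}(u)+J\dot w_{\theta^+}(u)$ for almost every large $u$. Average over $u\in[n,n+1]$ and let $n\to\infty$. The lower bound is proved in the same way.

For regular $\theta$, (9) lets us apply (10) to $w=w^*(\theta)$. Letting $\theta^\pm\to\theta$ gives $T_\theta(w^*(\theta))=\{w^*(\theta)\}$.

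(ii) Let $\Theta_p$ be the set given by Lemma 3 for $G$, and fix $\theta\in\Theta_p$. This parameter is regular. Put $\eta_k=2^{-k-1}d(\theta)$ and $t_k=36\cdot10^4\lambda^2k$. We prove the following statement by induction on $k$.

> There is an order interval $[u_k,u_k']$ with $\ell(u_k'-u_k)\le3\lambda\eta_k$ that contains $w_{\theta'}(t)$ and $T_{\theta'}(w_{\theta'}(t))$ whenever $|\theta'-\theta|\le\eta_k$ and $t\ge t_k$.

For $k=0$ take $[\underline w,\overline w]$, since $D\le2\lambda\eta_0$.

Assume the statement for $k$. After time $t_k$, each of these paths has speed at most $R=3\lambda\eta_k$, because $w_{\theta'}$ and $w_{\theta'}+J\dot w_{\theta'}$ both lie in $[u_k,u_k']$. Apply Lemma 2 to the intervals $[\theta-\eta_k,\theta-\eta_{k+1}]$ and $[\theta+\eta_{k+1},\theta+\eta_k]$. Each has length $\eta_k/2$, so the waiting time is $(600\lambda)^2=t_{k+1}-t_k$. We obtain
$$w_{\theta-\eta_k}(u)\preceq w_{\theta'}(t)\preceq w_{\theta+\eta_k}(u)\qquad\text{for }|\theta'-\theta|\le\eta_{k+1}\text{ and }u,t\ge t_{k+1}.$$
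Choose regular parameters $\theta^-<\theta<\theta^+$ whose distances from $\theta$ lie in $(\eta_k,\frac32\eta_k)$. By (10), the interval $[w^*(\theta^-),w^*(\theta^+)]$ contains the required points. By Lemma 3,
$$\ell(w^*(\theta^+)-w^*(\theta^-))\le\tfrac32\lambda\eta_k=3\lambda\eta_{k+1}.$$
This completes the induction.

Finally, take the least $k$ with $3\lambda\eta_k\le\varepsilon$. Since $3\lambda\eta_0>1$, we have $k\ge1$, and so $\eta_k>\varepsilon/(6\lambda)$. Since $\eta_0\le\sigma/4$, we have $k\le\log_2(2\lambda\sigma/\varepsilon)$, and so $t_k\le t(\varepsilon)$. The interval $[u_k,u_k']$ contains $w^*(\theta)$, and the claim follows from (1). ∎

## Appendix C. Proofs: Section 3

We use Appendix B with $W_\theta=\mathfrak F$, $J$ the identity, and $T_\theta$ as in Section 2.3. The order interval is $[\delta_{\underline x},\delta_{\overline x}]$, so $D=H$.

**Lemma 4.** *Let $y$ be an $\eta'$-solution for $\theta$, and let $z$ be a myopic path of $\Gamma_{\theta+\eta}$, where $\eta>\eta'$. If $y(0)\preceq z(0)$, then $y(t)\preceq z(t)$ for all $t$.*

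*Proof.* The order is closed, so it suffices to show that if $y(s)\preceq z(s)$, then the inequality persists for a short time after $s$. Let $\kappa=(\eta-\eta')/2$. By upper hemicontinuity, for $t$ near $s$ every element of $T_\theta(y(t))$ is within $\kappa$ of an element of $T_\theta(y(s))$. The same holds for $T_{\theta+\eta}$ and $z$. Lemma 1(c) therefore gives, for almost every such $t$,
$$(z+\dot z)-(y+\dot y)\succeq(\eta-\eta'-2\kappa)\chi=0.$$
So $e^t(z(t)-y(t))$ is nondecreasing near $s$. ∎

*Proof of Theorem 1.* Choose one myopic path $w_\theta$ from $f_0^\theta$ for each $\theta$. Lemma 1(c) gives (M), and Lemma 4 gives (C). Apply Proposition 3 and set $f^*=w^*$. The identity $T_\theta(f^*(\theta))=\{f^*(\theta)\}$ says that every optimal strategy leaves $f^*(\theta)$ invariant.

By Lemma 4, any myopic path $f$ from $f_0^\theta$ satisfies $w_{\theta^-}(t)\preceq f_t\preceq w_{\theta^+}(t)$ whenever $\theta^-<\theta<\theta^+$. Continuity of $w^*$ now gives (i). For (ii), take $\theta^\pm=\theta\pm\varepsilon/(6\lambda)$ and recall that the norm is a maximum over upper sets. ∎

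## Appendix D. Proofs: Section 4

Let $\mathcal V=\{V\succeq0:\ell(V)\le\Lambda\}$. By Lemma 1(a) and the identity $1+\sigma H+\beta\Lambda=\Lambda$, each $B_\theta(f,\cdot)$ maps $\mathcal V$ into itself.

Let $\mathcal B_f$ be the operator on the right side of (3). It is a $\beta$-contraction in the supremum norm. On $\mathcal V$-valued paths it is monotone in its argument and in $f$. Iterating from zero shows that $V[f]$ takes values in $\mathcal V$ and is nondecreasing in $f$. Dominated convergence in each iterate shows that $V[f]$ is continuous under pointwise convergence of $f$.

**Lemma 5.** *There is a Lipschitz path $\overline f$ from $f_0^\theta$ with $\overline f+\dot{\overline f}=\overline Q_\theta(\overline f,V[\overline f])$ almost everywhere. Let $(g,U)$ be any Lipschitz path in $\mathfrak F\times\mathcal V$ with $g_0\preceq f_0^\theta$ and, almost everywhere,*
$$g+\dot g\preceq\overline Q_\theta(g,U),\qquad U-\dot U\preceq B_\theta(g,U).\tag{11}$$
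*Then $g\preceq\overline f$ and $U\preceq V[\overline f]$.*

*Proof.* Let $f^0\equiv\delta_{\overline x}$ and
$$f^{n+1}_t=e^{-t}f_0^\theta+\int_0^te^{-(t-s)}\,\overline Q_\theta(f^n_s,V[f^n]_s)\,ds.$$
The integrand is measurable, because the coordinates of the largest greedy action are upper semicontinuous. By Lemma 1(b), these uniformly Lipschitz paths decrease to a limit $\overline f$.

The corresponding largest greedy actions also decrease. Their limit is greedy by continuity. By monotonicity it is at least the largest greedy action for the limit, so it equals that action. We may therefore pass to the limit in the integral, which proves the first claim.

Integrating the second inequality in (11) gives $U\preceq\mathcal B_gU$. Iterating gives $U\preceq V[g]$. If $g\preceq f^n$, then $U\preceq V[f^n]$, and integrating the first inequality in (11) gives $g\preceq f^{n+1}$. Hence $g\preceq\overline f$ and $U\preceq V[\overline f]$. ∎

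*Proof of Theorem 2.* For any perfect foresight equilibrium $f$, the pair $(f,V[f])$ satisfies (11). So $\overline f$ is the largest equilibrium.

Apply Appendix B to pairs $(\nu,V)$, with the product order, the maximum of the two norms, and the sum of the two functionals $\ell$. Take
$$J(\nu,V)=(\nu,-V),\qquad W_\theta=\mathfrak F\times\mathcal V,\qquad T_\theta=(\overline Q_\theta,B_\theta),\qquad w_\theta=(\overline f,V[\overline f]).$$
The set $W_\theta$ lies between $(\delta_{\underline x},0)$ and $(\delta_{\overline x},\Lambda r)$, so we may take $D=H(1+\Lambda)$. Lemma 1 gives (M). It also shows that an $\eta'$-solution for $\theta$ satisfies (11) at $\theta+\eta$ when $\eta>\eta'$, since its errors are at most $\eta'\chi$ and $\eta'r$. Lemma 5 then gives (C).

Proposition 3 yields convergence and the rate. The limit $(f^*,V)$ satisfies $V=B_\theta(f^*,V)$ up to a constant, so $V=V^*_\theta(f^*)$ up to a constant. It also satisfies $f^*=\overline Q_\theta(f^*,V)$. Thus $f^*$ and the largest optimal strategy form a mean field equilibrium.

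For the smallest equilibrium, iterate upward from $\delta_{\underline x}$ using $\underline Q_\theta$. This gives Lemma 5 with the inequalities reversed. Then apply Proposition 3 to the paths $-w_{\sigma-\theta}$ and the maps $w\mapsto-T_{\sigma-\theta}(-w)$. ∎

## Appendix E. Proofs: Section 5

Let $w_\theta$ be the myopic paths of Appendix C, for the initial states (4).

**Lemma 6.** *Let $F$ be a right-continuous path in $\mathfrak F$, and let $\xi_s\in T_\theta(F_s)$ for almost every $s$. Suppose $\theta\pm\eta\in(0,\sigma)$ and, for all $t\le\tau$,*
$$\Big\|F_t-e^{-t}f_0^\theta-\int_0^te^{-(t-s)}\xi_s\,ds\Big\|\le\eta'<\eta.\tag{12}$$
*Then $w_{\theta-\eta}(t)\preceq F_t\preceq w_{\theta+\eta}(t)$ for all $t\le\tau$.*

*Proof.* Suppose the upper bound holds on $[0,t)$. By (4) and Lemma 1(c),
$$w_{\theta+\eta}(t)-F_t\succeq e^{-t}\eta\chi+\int_0^te^{-(t-s)}\eta\chi\,ds-\eta'\chi=(\eta-\eta')\chi.$$
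By right continuity, the bound holds at $t$ and for a short time afterward. So it never fails. The lower bound is symmetric. ∎

*Proof of Theorem 3.* By Lemma 6 and Proposition 3(ii), it suffices to verify (12).

(i) Let $\xi_s\in T_\theta(F_s)$ be the average of the transition laws that the players would use at time $s$. Then
$$M_t=F_t-F_0-\int_0^t(\xi_s-F_s)\,ds$$
is a martingale. The expression inside the norm in (12) equals
$$e^{-t}(F_0-f_0^\theta)+\int_0^te^{-(t-s)}dM_s.$$
For each upper set $S$, the martingale $M(S)$ has jumps of size at most $1/m$. Its predictable variation grows at rate at most $1/m$.

Put $\kappa=\eta/8$. We use Bernstein's inequality for martingales (Shorack and Wellner 1986, Appendix B): with jumps at most $c$ and predictable variation at most $v$, the maximum absolute value exceeds $\kappa$ with probability at most $2\exp(-\kappa^2/(2v+2c\kappa/3))$. So for each integer $j$,
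$$\Pr\Big(\sup_{j\le t\le j+1}|M_t(S)-M_j(S)|>\kappa\Big)\le2e^{-m\kappa^2/3}.$$
Hoeffding's inequality gives the same bound for $|F_0(S)-f_0^\theta(S)|$.

A union bound over $S$ and $j\le\tau$ gives the stated probability. On the good event, integration by parts on each unit interval bounds the norm of the stochastic integral by $2\kappa(1+\sum_{j\ge0}e^{-j})\le6\kappa$. So (12) holds with $\eta'=7\kappa$.

(ii) Write $g_{n+1}=(1-h)g_n+h\zeta_n$ with $\zeta_n\in T_\theta(g_n)$. Let $u=-\ln(1-h)\ge h$, and set $F_t=g_n$ and $\xi_t=\zeta_n$ on $[nu,(n+1)u)$. On this interval, $e^{-t}f_0^\theta+\int_0^te^{-(t-s)}\xi_s\,ds$ moves along the segment from $g_n$ to $g_{n+1}$. So (12) holds for all $t$, with $\eta'=h$. ∎

## Appendix F. Proofs: Section 6

*Proof of Proposition 1.* Write $\underline T_\theta(f)=\underline Q_\theta(f,V_\theta^*(f))$. By Lemma 1, the iterates $g_n$ increase to a limit $\underline f(\theta)$, which is nondecreasing in $\theta$. It is a fixed point of $\underline T_\theta$, by the limiting argument of Lemma 5. It lies below every $g$ with $\underline T_\theta(g)\preceq g$, so it is the smallest equilibrium.

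Take $\theta$ in the set given by Lemma 3 for $G(\theta)=\ell(\underline f(\theta))$. Put $d_n=\ell(\underline f(\theta)-g_n)\le H$. If $d_n>0$, let $\eta=d_n/(2\lambda)$, which is less than $d(\theta)$. Among the next $\lceil2\lambda\rceil$ steps, some step $j$ has $\ell(g_{j+1}-g_j)\le\eta$. Then
$$\underline T_{\theta-\eta}(g_j)\preceq g_{j+1}-\eta\chi\preceq g_j.$$
Hence $g_j\succeq\underline f(\theta-\eta)$, and $d_j\le\lambda\eta=d_n/2$. The result follows because $\|\underline f(\theta)-g_n\|\le d_n$. ∎

*Proof of Proposition 2.* Put $\theta=\rho b/(2L)\in(0,\sigma)$ and change variables to $w=f+(\theta/\rho)\chi$. Let $\widetilde T_\theta(w)$ be the myopic correspondence at $f$ for the rebate $b$, translated by $(\theta/\rho)\chi$. Its domain lies in $[\delta_0,\delta_H+\chi]$, so we may take $D=2H$. The initial points increase with $\theta$. The proof of Theorem 1 therefore applies once we verify Lemma 1(c) for $\widetilde T$.

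Let $\theta<\theta'$ and $w\preceq w'$, and put $\kappa=(\theta'-\theta)/\rho$. Then $f\preceq f'+\kappa\chi$. Since $\mathcal X$ is a chain, the least upper bound $f\vee f'$ exists, and $\|f\vee f'-f'\|\le\kappa$. By condition 3 and the Lipschitz bound, the payoff difference
$$v(x,f')-v(x,f)+2L\kappa x$$
has increments in $x$ of at least $L\kappa$. The proof of Lemma 1 then shows that, in each state, every optimal transition law at $(\theta,f)$ lies below every optimal transition law at $(\theta',f')$.

Let $\overline a$ be the largest optimal strategy at $(\theta,f)$. For an upper set $S\ne\mathcal X$, the function $x\mapsto P(S\mid x,\overline a(x))$ is nondecreasing, with values in $[0,1-\rho]$. Its integral against $f$ thus exceeds its integral against $f'$ by at most $(1-\rho)\kappa$. So any myopic updates $\xi$ of $f$ and $\xi'$ of $f'$ satisfy $\xi\preceq\xi'+(1-\rho)\kappa\chi$. Equivalently,
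$$\xi+(\theta/\rho)\chi+(\theta'-\theta)\chi\preceq\xi'+(\theta'/\rho)\chi,$$
which is the required inequality. ∎
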